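# Undamped Zitterbewegung with spin-orbit coupled ultracold atoms in a phase-modulated optical lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider non-interacting ultracold atoms with Raman-induced spin-orbit coupling. Lattice noise is known to slow down the damping of their Zitterbewegung. We show that a deterministic modulation of the laser phase removes the damping completely. For every wave packet in free space, every detuning and an arbitrarily small laser linewidth, the trembling is exactly quasi-periodic and contains no frequency of the drive. Harmonic noise and periodic driving are shown to be incapable of this. We also determine, up to a constant factor, the largest time-averaged trembling that any phase modulation of a given strength can sustain. The proposed modulation attains it. All results are analytical.

## 1. Introduction

Raman lasers create artificial spin-orbit coupling for ultracold atoms [1]. This has made it possible to observe the Zitterbewegung (ZB), the trembling caused by interference of two dispersion branches [2, 3]. The ZB of a free wave packet is transient, because different momentum components oscillate at different frequencies [4]. Revivals or persistent oscillations occur in systems with a discrete or specially tuned spectrum [5, 6].

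For free atoms, one can try to counteract the damping by modulating the lasers. Zhang, Gong and Oh found that periodic driving can lengthen the ZB by more than an order of magnitude [7]. Reck, Gorini and Richter obtained echoes and long-lived modes in driven Dirac systems [8]. They noted that the only modes with truly infinite lifetime were harmonics of the drive, that is, a forced response. Argonov and Makarov found numerically that lattice noise prolongs the ZB, whose amplitude reached a plateau in their simulations [9]. They conjectured that deterministic broadband signals would act similarly.

In the present work we prove a strong form of this conjecture in the model of [9]. We give a modulation under which the ZB has infinite lifetime and no forced part. We show that its time-averaged amplitude is optimal, up to a constant factor, among all phase modulations of the same strength. We also show that the noise-induced plateau cannot last forever in free space.

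Our modulation has a quadratically growing phase. Such phases are familiar from magnetic resonance and dynamical decoupling [10, 11]. For a single momentum component they give the recursion of the electric quantum walk [12, 13], which Cedzich and Werner proved to be localized for almost every field [14]. No novelty is claimed for that mechanism. We rederive it in the form required here, where each momentum component has its own "coin" and all components must remain synchronous.

Section 2 describes the model, and Section 3 solves it for the quadratic phase. Section 4 treats noisy and periodic driving. The results on undamped ZB and its optimal amplitude are derived in Section 5 and summarized in Section 6.

## 2. Model

We set the atomic mass to one. The lasers couple the first internal state with momentum $p$ to the second one with momentum $p+2\hbar k_L$. After removal of inessential phase factors, the normalized amplitudes of such a pair obey [9]

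$$
i\dot\psi=\frac12\begin{pmatrix}-\nu&\Omega We^{i\varphi}\\ \Omega We^{-i\varphi}&\nu\end{pmatrix}\psi,\qquad \psi(0)=\begin{pmatrix}1\\0\end{pmatrix}. \tag{1}
$$

Here $\Omega$ is the Rabi frequency, $\nu=\omega_z+2k_Lp+2\hbar k_L^2$, and $\omega_z$ is the Zeeman splitting. The lattice has relative amplitude $W(t)$ and phase $\varphi=\omega_Lt+\phi(t)$. We label the pairs by the detuning $\chi=\omega_L-\nu$.

Let $R(\theta)=e^{-i\theta\sigma_3/2}$. The spinor $\xi=R(\varphi)\psi$ satisfies $i\dot\xi=\frac12[\Omega W\sigma_1+(\chi+\dot\phi)\sigma_3]\xi$, so its Bloch vector obeys

$$
\dot{\mathbf s}=(\Omega W,\;0,\;\chi+\dot\phi)\times\mathbf s,\qquad \mathbf s(0)=\mathbf e_3 . \tag{2}
$$

A jump of $\phi$ by $\theta$ multiplies $\xi$ by $R(\theta)$. The population imbalance is $Z(\chi,t)=s_3$.

The wave packet defines a probability distribution $\mu$ of $\chi$, which we assume to have a finite first moment. In free space $\mu$ has a density. In a finite ring, as used in [9], it consists of point weights $\rho_n$. The mean momentum is

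$$
p(t)=p(0)+\hbar k_L[1-\mathcal Z(t)],\qquad \mathcal Z(t)=\int Z(\chi,t)\,d\mu . \tag{3}
$$

Without modulation, that is for $W=1$ and $\phi=0$, it is given by

$$
\mathcal Z_0(t)=\int\frac{\chi^2+\Omega^2\cos Et}{E^2}\,d\mu,\qquad E=\sqrt{\chi^2+\Omega^2}. \tag{4}
$$

Let $\Lambda[y](t)$ be the standard deviation of a function $y$ over the window of length $\Delta=10\pi/\Omega$ centred at $t$. Following [9], we measure the ZB by $\Lambda_p=\Lambda[\mathcal Z]$. The functional $\Lambda$ obeys the triangle inequality and the Poincaré inequality

$$
\Lambda[y](t)^2\le\frac{100}{\Omega^2}\,\frac1\Delta\int_{t-\Delta/2}^{t+\Delta/2}\dot y^2\,dt' . \tag{5}
$$

Angular brackets denote the average over $0<t<\infty$, understood as an upper limit if the limit does not exist.

We say that a modulation has *strength at most* $\epsilon$ if

$$
\limsup_{t\to\infty}\frac{V(t)}t\le\epsilon,\qquad V(t)=\int_0^t\big(|d\phi|+\Omega|W-1|\,dt'\big). \tag{6}
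$$

Jumps of $\phi$ are reduced modulo $2\pi$ to $[-\pi,\pi]$. For pure phase modulation, the strength is the mean absolute deviation of the Raman frequency from $\omega_L$.

## 3. Quadratic phase – analytical solution

We keep the intensity constant and change the phase at intervals of an arbitrary length $T$:

$$
W=1,\qquad \phi(t)=\gamma k(k+1)\quad\text{for}\quad kT\le t<(k+1)T . \tag{7}
$$

The constant $\gamma$ must satisfy

$$
\lim_{n\to\infty}|\sin n\gamma|^{1/n}=1 . \tag{8}
$$

This holds for almost every $\gamma$, and in particular for $\gamma=\pi(\sqrt5-1)/2$. It implies that $\gamma/\pi$ is irrational.

The strength of (7) is at most $\pi/T$. For $n\neq0$ the average of $e^{2i\gamma nk}$ over $k$ vanishes, so the autocorrelation function of $e^{i\phi}$ at lag $u$ is $\max(1-|u|/T,0)$. The laser therefore has a continuous spectrum of width of order $1/T$, the same as for independent random phases.

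The propagator between two jumps is

$$
U=\begin{pmatrix}a&-\bar b\\ b&\bar a\end{pmatrix},\qquad a=\cos\frac{ET}2-\frac{i\chi}E\sin\frac{ET}2,\qquad b=-\frac{i\Omega}E\sin\frac{ET}2 . \tag{9}
$$

The spinors $\xi_k=\xi(kT+0)$ obey $\xi_{k+1}=R(2\gamma(k+1))\,U\xi_k$. Assume that $b\ne0$ and substitute

$$
\xi_k=i^kR(k\gamma)A\,\eta_k,\qquad A=\mathrm{diag}\big(1,\,-ie^{i\gamma/2}b/|b|\big).
$$

Multiplication of the matrices gives

$$
\eta_{k+1}=M(q^kX_0)\,\eta_k,\qquad M(X)=\begin{pmatrix}X&m\\ m&-\bar X\end{pmatrix}, \tag{10}
$$

where $q=e^{-i\gamma}$, $X_0=-iae^{-i\gamma/2}$ and $m=\sqrt{1-|X|^2}$. The matrix $M$ is unitary.

To solve (10), consider the series

$$
G(x,y)=\sum_{j,l\ge0}\frac{q^{jl}x^jy^l}{P_jP_l},\qquad P_j=\prod_{r=1}^j(q^r-q^{-r}). \tag{11}
$$

It is a form of the $q$-exponential of Ismail and Zhang [15], taken at $|q|=1$.

Convergence follows from an identity used by Hardy and Littlewood [16]. By (8), the function

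$$
g(z)=\exp\sum_{n\ge1}\frac{z^n}{n(1-q^{2n})}
$$

is analytic for $|z|<1$. It satisfies $g(q^2z)=(1-z)g(z)$, so its Taylor coefficients obey $(1-q^{2j})g_j=g_{j-1}$. Hence $|g_j|=1/|P_j|$, and (11) converges absolutely for $|x|,|y|<1$.

Comparison of coefficients in (11) yields

$$
\begin{aligned}
G(qx,y)-G(x/q,y)&=x\,G(x,qy),\\
G(x,qy)-G(x,y/q)&=y\,G(qx,y).
\end{aligned} \tag{12}
$$

For $|X|<1$ define the spinor $v(X)$ by

$$
v_1=m\,G(X,q\bar X),\qquad v_2=G(X/q,\bar X).
$$

Equations (12) give

$$
\begin{aligned}
v_1(qX)&=m\,G(qX,\bar X)=Xv_1+mv_2,\\
v_2(qX)&=G(X,q\bar X)-\bar X\,G(qX,\bar X)=mv_1-\bar Xv_2,
\end{aligned}
$$

that is,

$$
v(qX)=M(X)\,v(X). \tag{13}
$$

The spinor $v$ never vanishes. Indeed, $v(0)=(1,1)^T$. By (13) and irrationality, $|v|$ is constant on each circle $|X|=\lambda>0$. Suppose that this constant is zero. Then $G$ vanishes on the curve $xy=q\lambda^2$ of the torus $|x|=|y|=\lambda$. By the first equation in (12), vanishing on a curve $xy=c$ implies vanishing on $xy=c/q^2$. These curves are dense, so $G$ vanishes on the whole torus. This is impossible, since its mean there is $G(0,0)=1$.

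We can therefore introduce the unitary matrix

$$
B(X)=\frac1{|v|}\begin{pmatrix}v_1&-\bar v_2\\ v_2&\bar v_1\end{pmatrix}.
$$

It is smooth in the disc $|X|<1$ and depends on no parameter other than $\gamma$. Equation (13) and its complex conjugate give $M(X)B(X)=B(qX)\sigma_3$. The solution is thus

$$
\xi_k=i^kR(k\gamma)\,A\,B(e^{-ik\gamma}X_0)\,\sigma_3^k\,B(X_0)^\dagger\begin{pmatrix}1\\0\end{pmatrix}. \tag{14}
$$

Apart from an overall phase, time enters (14) only through $k\gamma$ and the parity of $k$. No phase accumulates at a momentum-dependent rate.

We shall also need the orthogonality relation

$$
v(X)^\dagger\sigma_3\,v(-X)=0 . \tag{15}
$$

Since $\sigma_3M(-X)=-M(X)\sigma_3$, the left-hand side changes sign under $X\to qX$. It is then invariant under $X\to q^2X$, hence constant on circles, and hence zero.

## 4. Rabi oscillations under noisy and periodic driving

Before using (14), we examine the two kinds of driving considered in earlier work. The fluctuating lattice of [9] is defined by

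$$
We^{-i\varphi}=f(t)+if(t+\tau),\qquad \ddot f+\Gamma\dot f+\omega_L^2f=\sqrt{2\Gamma}\,w(t), \tag{16}
$$

where $\tau=\pi/(2\omega_L)$, $\Gamma>0$ and $w$ is white noise. The Bloch vector of $\psi$ precesses about $(\Omega f(t),\Omega f(t+\tau),-\nu)$. Let $O_\nu(t)\in SO(3)$ be its propagator from time zero. We first take $f$ to be stationary.

Fix $\nu$ and $\nu'$. The time shift of $f$, combined with left multiplication by $O_\nu$ and $O_{\nu'}$, preserves the product of the law of $f$ and the Haar measure on $SO(3)^2$. By Birkhoff's theorem, the limits

$$
N=\lim_{t\to\pm\infty}\frac1t\int_0^tO_\nu(u)^T\,\mathbf e_3\mathbf e_3^T\,O_{\nu'}(u)\,du \tag{17}
$$

almost surely exist and coincide. The element $N_{33}$ is the time average of the product of the two imbalances.

Now alter $f$ inside the interval $(\tau,5\tau)$. The backward limit in (17) is unchanged. The forward average started from time $5\tau$ is also unchanged. Whenever the two limits (17) coincide, this forward average equals

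$$
O_\nu(5\tau)\,N\,O_{\nu'}(5\tau)^T . \tag{18}
$$

Adding a smooth compactly supported function to $f$ adds a square-integrable function to $w$. By the Cameron–Martin theorem, this preserves events of probability one. So the two limits almost surely coincide for a countable family of alterations that is dense in $L^1(\tau,5\tau)$. The propagators are continuous in this norm. Consequently (18), with $N$ held fixed, is the same for every integrable choice of $f$ on $(\tau,5\tau)$.

On this interval take $f=\alpha\zeta$, with $\zeta$ supported in $(2\tau,4\tau)$. Only the evolution between $\tau$ and $4\tau$ depends on $\alpha$. Put $\tilde N=O_\nu(\tau)NO_{\nu'}(\tau)^T$ and differentiate (18) at $\alpha=0$. Since $\zeta$ is arbitrary, we obtain

$$
J_\nu(u)\,\tilde N=\tilde N\,J_{\nu'}(u),\qquad 2\tau<u<4\tau . \tag{19}
$$

Here $J_\nu(u)$ is the matrix of the cross product with the vector $(n_1,n_2,0)$ given by

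$$
n_1+in_2=e^{i\nu(u-\tau)}\big(1+ie^{-i\nu\tau}\big).
$$

As $u$ varies, these vectors span the plane, unless $\nu=0$ or $\nu=(4j-1)\omega_L$ with integer $j$. Exclude these values. If $|\nu|\ne|\nu'|$, the two sides of (19) oscillate at different frequencies and must both vanish, so $N=0$. If $\nu=\nu'$, then $\tilde N$ commutes with all rotations and has unit trace, so $N=I/3$.

These matrix identities hold for arbitrary initial Bloch vectors. They therefore also apply when $f$ starts from fixed initial data, as in [9], because the law of $f$ after any positive time is absolutely continuous with respect to the stationary law.

In free space, the excluded values and the pairs $\nu'=-\nu$ have zero weight. In a ring we assume that they do not occur, which is true for generic $\omega_z$. Fubini's theorem and dominated convergence then give, almost surely,

$$
\langle\Lambda_p^2\rangle\le\langle\mathcal Z^2\rangle=
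\begin{cases}\frac13\sum_n\rho_n^2&\text{in a ring},\\[2pt] 0&\text{in free space}.\end{cases} \tag{20}
$$

The right-hand side does not depend on $\Gamma$. For a given Gaussian packet, it decreases as the inverse length of the ring. Thus a noise-induced plateau is either a transient or a finite-size effect. A related conclusion is known for the polarization of broadband light in random fibres [17].

Next let $We^{i\phi}$ be bounded and $T$-periodic, and let the atoms move in free space. In the frame rotating at $\omega_L$, write the trace of the one-period propagator as $2\cos\beta(\chi)$. This trace is an entire function of $\chi$. It is not constant, since it differs from $2\cos(\chi T/2)$ by $o(1)$ as $\chi\to\infty$, where the coupling averages out. Hence $\sin\beta\ne0$ and $\beta'\neq0$ outside a discrete set. Diagonalization gives

$$
Z(\chi,kT+u)=Z_1(\chi,u)+\mathrm{Re}\big[Z_2(\chi,u)e^{2ik\beta(\chi)}\big]
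$$

with bounded $Z_1$ and $Z_2$. By the Riemann–Lebesgue lemma,

$$
\lim_{k\to\infty}\mathcal Z(kT+u)=\int Z_1(\chi,u)\,d\mu . \tag{21}
$$

Only a response with the period of the drive survives, whatever the waveform.

## 5. Zitterbewegung

We return to the modulation (7) and assume that $b\ne0$ for $\mu$-almost all $\chi$. In free space this is automatic. In a ring it excludes only countably many values of $T$.

By (14) and dominated convergence,

$$
\mathcal Z(kT+u)=F_j(u,k\gamma),\qquad j=k\bmod2,\quad 0\le u\le T, \tag{22}
$$

where $F_0$ and $F_1$ are continuous and $2\pi$-periodic in the second argument. The even integers $k$ for which $k\gamma$ lies within a given distance of $2\pi\mathbb Z$ have bounded gaps. A shift by such a $kT$ reproduces the whole function $\mathcal Z$ uniformly, to any prescribed accuracy. Since $\mathcal Z(0)=1$ and $\mathcal Z$ is not constant, it follows that

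$$
\limsup_{t\to\infty}\mathcal Z(t)=1,\qquad \langle\Lambda_p^2\rangle>0 . \tag{23}
$$

Moreover, $\mathcal Z$ is quasi-periodic, with frequencies among

$$
\omega_{nl}=(n\gamma+l\pi)/T,\qquad n,l\in\mathbb Z . \tag{24}
$$

The drive in (2) consists of rotations through $2k\gamma$ at the times $kT$. Its frequencies are the $\omega_{nl}$ with $n$ and $l$ both even. To see that they are absent from $\mathcal Z$, replace $k\gamma$ by $\theta$ in (14) and average the Bloch vector over the two parities. The result is the Bloch vector of the normalized spinor $R(\theta)Av(e^{-i\theta}X_0)$, multiplied by a factor independent of $\theta$. By (15), the shift $\theta\to\theta+\pi$ turns this spinor into an orthogonal one and reverses its Bloch vector. Therefore $F_0+F_1$ is $\pi$-antiperiodic in $\theta$, and

$$
\langle\mathcal Z(t)\,e^{-i\omega_{nl}t}\rangle=0\qquad\text{for all even } n \text{ and } l . \tag{25}
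$$

*Thus the ZB is undamped and has no forced part, for every free wave packet and for arbitrarily large $T$.*

Near resonance the trembling keeps almost its full amplitude at all times. Let $T$ be an odd multiple of $\pi/\Omega$. Since $E-\Omega\le\chi^2/(2\Omega)$, equation (9) gives

$$
|a|\le\frac{|\chi|}{\Omega}+\frac{\chi^2T}{4\Omega}.
$$

We have $B(0)\sigma_3B(0)^\dagger=\sigma_1$ and $\|B(X)-B(0)\|\le \mathrm{const}\cdot|X|$. By (14), $\mathbf s(kT)$ then lies within $\mathrm{const}\cdot|a|$ of $(-1)^k\mathbf e_3$ for all $k$. Within one step, the integrand of (4) differs from $\cos\Omega t$ by at most $2\chi^2/E^2+\chi^2T/(2\Omega)$. Hence

$$
\sup_{t\ge0}\big|\mathcal Z(t)-\cos\Omega t\big|\le\frac{C_\gamma}\Omega\int\big(|\chi|+\chi^2T\big)\,d\mu , \tag{26}
$$

where $C_\gamma$ depends only on $\gamma$.

We now ask how much trembling a modulation of strength $\epsilon$ can sustain for a general packet. The answer involves the quantity

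$$
\begin{gathered}
D(\epsilon)=\iint\mathcal K\,d\mu\,d\mu'=\epsilon\int_0^\infty e^{-\epsilon u}\Big|\int e^{iEu}d\mu\Big|^2du,\\
\mathcal K=\frac{\epsilon^2}{\epsilon^2+(E-E')^2},
\end{gathered} \tag{27}
$$

where primes refer to a second detuning $\chi'$.

*Upper bound.* Given a bounded vector field $\mathbf x(\chi)$, let it precess about $(\Omega,0,\chi)$ for a time $u$. Denote the $\mu$-average of its second component by $\Phi_u[\mathbf x]$. The precession axis is orthogonal to $\mathbf e_2$, so this component is a pure oscillation of frequency $E$ and amplitude at most $|\mathbf x|$. Integration over $u$ gives

$$
\int_{-\infty}^\infty e^{-\epsilon|u|}\,\Phi_u[\mathbf x]^2\,du\le\frac2\epsilon\iint\mathcal K\,|\mathbf x|\,|\mathbf x'|\,d\mu\,d\mu' . \tag{28}
$$

This is a smoothing estimate in the sense of Kato [18].

For an arbitrary modulation, define

$$
S(t)=\Phi_0[\mathbf s(t)],\qquad Q(t)=\int_0^\infty e^{-\epsilon u}\,\Phi_u[\mathbf s(t)]^2\,du .
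$$

By (28), $0\le Q\le2D/\epsilon$. The unmodulated part of (2) acts on $\Phi_u$ as $\partial_u$. After integration by parts, it contributes $(\epsilon Q-S^2)\,dt$ to $dQ$. The remaining part moves each Bloch vector by at most $dV$, a jump being treated as a fast rotation. By the Cauchy–Schwarz inequality and (28), it contributes at most $4D\,dV/\epsilon$. Integrating, we find

$$
\int_0^tS^2\,dt'\le2D(\epsilon)\Big[t+\frac{1+2V(t)}\epsilon\Big]. \tag{29}
$$

So $\langle S^2\rangle\le6D(\epsilon)$ for every modulation of strength at most $\epsilon$. Equation (2) gives $\dot{\mathcal Z}=\Omega WS$. If $W\le W_{\max}$, then (5) yields

$$
\langle\Lambda_p^2\rangle\le600\,W_{\max}^2\,D(\epsilon). \tag{30}
$$

*Lower bound.* We show that (7) reaches this order for $\epsilon\le\Omega/10$ and a suitable $T\in[\pi/\epsilon,2\pi/\epsilon]$. For such $T$, the strength is at most $\epsilon$ and $T\ge\Delta$.

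Introduce a probability measure $\tilde\mu$ and its tail function:

$$
d\tilde\mu=\frac1D\Big(\int\mathcal K\,d\mu'\Big)d\mu,\qquad \vartheta(K)=\sup_{0<\epsilon\le\Omega}\tilde\mu(E>K\Omega).
$$

We assume that $\vartheta(K)\to0$ as $K\to\infty$. This is obvious if $\mu$ has bounded support. It also holds if $\mu$ has a bounded density. In that case $\int\mathcal K\,d\mu'=O(\epsilon)$ uniformly for $E>3\Omega$, while (27) gives $D(\epsilon)\ge\epsilon D(\Omega)/\Omega$.

The first step is to estimate one burst of the unmodulated signal (4). Choose $K\ge1$ with $\vartheta(K)\le1/4$. Let $\kappa$ be the autocorrelation of the function $\mathrm{sgn}\,u$ restricted to $|u|\le1/(K\Omega)$, normalized by $\Delta\int\kappa^2du=1$. Then $\kappa$ is even, has zero mean and fits inside the window. Its Fourier transform $\hat\kappa(E)$ is a positive multiple of $E^{-2}\sin^4[E/(2K\Omega)]$. The Cauchy–Schwarz inequality gives

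$$
\Lambda[\mathcal Z_0](u)\ge\Big|\int\hat\kappa(E)\frac{\Omega^2}{E^2}\cos Eu\,d\mu\Big| . \tag{31}
$$

The weight $\hat\kappa\,\Omega^2/E^2$ is nonnegative. For $E\le K\Omega$ it is at least some $c_1>0$ that depends only on $K$.

Square (31) and integrate it against $\max(1-\epsilon|u|,0)$, whose support lies in $|u|\le T/2$. With $\mathrm{sinc}\,x=\sin x/x$, the product $\cos Eu\cos E'u$ integrates to

$$
\frac1{2\epsilon}\Big[\mathrm{sinc}^2\frac{E-E'}{2\epsilon}+\mathrm{sinc}^2\frac{E+E'}{2\epsilon}\Big].
$$

This is nonnegative, and it exceeds $0.45/\epsilon$ when $|E-E'|\le\epsilon$.

Divide the range $E\le K\Omega$ into consecutive bins of width $\epsilon$, with weights $\mu_j$. Pairs from this range contribute at least $(1-2\vartheta(K))D\ge D/2$ to (27). They contribute at most

$$
\Big(1+2\sum_{n\ge0}\frac1{1+n^2}\Big)\sum_j\mu_j^2\le6\sum_j\mu_j^2 .
$$

Hence $\sum_j\mu_j^2\ge D/12$. With $c_2=c_1/12$, we obtain

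$$
\int_{-T/2}^{T/2}\Lambda[\mathcal Z_0]^2\,du\ge\frac{4c_2^2D}\epsilon . \tag{32}
$$

The second step compares this burst with the actual signal near $t=kT$, for $k\ge1$. Put

$$
y(u)=\mathcal Z(kT+u)-\mathcal Z_0(u),\qquad \delta_k(\chi)=|\mathbf s(kT)-\mathbf e_3| .
$$

The phase jump does not change $\delta_k$. For $0<\pm u<T$ we have $\dot y=\Omega\,\Phi_u[\mathbf s(kT\pm0)-\mathbf e_3]$. Using (5), (28), $\epsilon T\le2\pi$ and $\delta_k\le2$, we find

$$
\int_{-T/2}^{T/2}\Lambda[y]^2\,du\le\frac{800\,e^{2\pi}D}\epsilon\int\delta_k\,d\tilde\mu . \tag{33}
$$

The third step makes the last integral at most $r=c_2^2/(800e^{2\pi})$ for a fixed fraction of all $k$. Choose $K'\ge1$ with $\vartheta(K')\le r/6$, and put $z=r/12$. As $T$ runs through $[\pi/\epsilon,2\pi/\epsilon]$, the angle $ET/2$ covers an interval of length at least $5\pi$. For each $\chi$, the inequality $|\sin(ET/2)|<z$ therefore holds for a fraction at most $6z/5$ of these $T$. By Fubini's theorem, there is a set of $T$ of positive measure for which

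$$
\tilde\mu\big(|\sin(ET/2)|<z\big)\le2z=r/6 .
$$

Fix such a $T$. Outside a set of $\tilde\mu$-measure at most $r/3$ we have $|b|\ge z/K'$. There $X_0$ lies in a fixed compact disc, on which $B$ is uniformly continuous. By (14), there is a $\theta_0\in(0,\pi)$, depending only on $\gamma$, $r$ and $K'$, with the following property. If $k$ is even and $k\gamma$ lies within $\theta_0$ of $2\pi\mathbb Z$, then $\delta_k\le r/3$ outside the exceptional set. For these $k$,

$$
\int\delta_k\,d\tilde\mu\le\frac r3+2\cdot\frac r3=r .
$$

By equidistribution, such $k$ have density $\theta_0/(2\pi)$. For each of them, (32), (33) and the triangle inequality show that the integral of $\Lambda_p^2$ over $|t-kT|\le T/2$ is at least $c_2^2D/\epsilon$. These intervals are disjoint, so

$$
\langle\Lambda_p^2\rangle\ge c\,D(\epsilon),\qquad c=\frac{\theta_0c_2^2}{4\pi^2}. \tag{34}
$$

Combining (30) and (34), we obtain for all $0<\epsilon\le\Omega/10$

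$$
c\,D(\epsilon)\;\le\;\sup\,\langle\Lambda_p^2\rangle\;\le\;600\,D(\epsilon). \tag{35}
$$

*The supremum is over all phase modulations of strength at most $\epsilon$, and the lower bound is achieved by (7).* The constant $c>0$ depends only on $\gamma$ and on a bound for the tail function $\vartheta$. In particular, one constant serves all $\epsilon$ and all packets supported in a given range $E\le K\Omega$.

Equation (27) makes the law explicit for weak modulation. If $E$ has a square-integrable density $\varrho$, Plancherel's theorem gives

$$
D(\epsilon)\sim\pi\epsilon\int\varrho^2\,dE,\qquad\epsilon\to0 .
$$

The optimal root-mean-square amplitude is then of order $\sqrt\epsilon$. If $\chi$ has a Gaussian density $\rho$, stationary phase at the resonance $\chi=0$ gives $|\int e^{iEu}d\mu|^2\sim2\pi\Omega\rho(0)^2/u$. In that case

$$
D(\epsilon)\sim2\pi\Omega\rho(0)^2\,\epsilon\ln(\Omega/\epsilon),\qquad\epsilon\to0 .
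$$

## 6. Summary

We have studied the ZB of spin-orbit coupled atoms in a modulated Raman lattice. The main result is that the quadratic phase (7) makes the ZB permanent for every free wave packet, however small the laser linewidth. The trembling is quasi-periodic and has no forced part, by (22)–(25). For narrow resonant packets it stays close to the ideal cosine at all times, by (26). Its time-averaged amplitude is optimal up to a constant factor, by (35). In free space, harmonic noise gives zero time-averaged ZB, by (20), and periodic driving leaves only a forced response, by (21).

Instantaneous phase jumps are not essential for persistence. Equations (14) and (22)–(25) use only that $U\in SU(2)$ and that $b\neq0$ almost everywhere. They therefore also hold for a train of identical smooth pulses whose phase is reset while the light is off.

The constants in (35) have not been optimized, and the sharp prefactor remains open. The analysis concerns the two-level model without a trap, interactions or spontaneous emission. Whether the undamped ZB survives weak interactions is a natural next question.
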